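\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
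\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[The Bias conjecture and potential automorphy]{The Bias conjecture for Delsarte families and for elliptic surfaces with few singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller's Bias conjecture predicts the sign of the lower order terms in the second moment of a one-parameter family of elliptic curves. For non-isotrivial families it is known to follow from the generalized Sato--Tate conjecture. Unconditionally it is known for generic pencils of cubics and for some explicit families, such as the family $E_k$ attached to Diophantine triples.

We prove the conjecture unconditionally, with the exact value of the bias, for several classes of non-isotrivial families. These include all Delsarte families, all rational elliptic surfaces with at most five singular fibers, all pencils of cubics, and cyclic towers of unbounded degree such as $E_{k^n}$. In particular it holds for $y^2=x^3+x+k^3$, which had been proposed as a counterexample.

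We also express every even moment of $E_k$ by traces of Hecke operators and compute its bias. The conjecture for arbitrary families remains open. We show that it implies a Sato--Tate type statement for elliptic curves over arbitrary number fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{family} $\cF_k$ is a Weierstrass equation with coefficients in $\QQ[k]$ whose $j$-invariant $j(k)$ is not constant. For a large prime $p$ and $k\in\Fp$ put $a_{k,p}=p+1-\#\cF_k(\Fp)$, and let $M_{r,p}(\cF_k)=\sum_{k\in\Fp}a_{k,p}^r$. Michel \cite{Michel} wrote the second moment as a sum of Frobenius eigenvalues. Sorting them by weight gives
\[
M_{2,p}(\cF_k)=p^2+f_3(p)+f_2(p)+f_1(p)+f_0(p),\qquad f_i(p)=O(p^{i/2}).
\]
Set
\[
\mu_i(x)=\frac1{\pi(x)}\sum_{p\le x}\frac{f_i(p)}{p^{i/2}},\qquad \mu_i=\lim_{x\to\infty}\mu_i(x).
\]
The following conjecture originates in Miller's thesis \cite{Miller}. We use the formulation of \cite{KN1,KN2}.

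\begin{conjecture}[Bias conjecture]
The averages $\mu_3,\mu_2,\mu_1,\mu_0$ exist, and the first non-zero one is negative.
\end{conjecture}

While counting Diophantine triples over finite fields, Kazalicki and Naskr\k{e}cki \cite{KN1} met the family
\[
E_k:\ y^2=x\bigl(x^2+2(1+k^2)^2x+k^2(1+k^2)^3\bigr).
\]
They proved that
\begin{equation}\label{eq:KN}
\sum_{k\in\Fp,\ k^2\notin\{-1,0\}}a_{k,p}^2=p^2-c_f(p)-3p-2\leg{-1}{p}p-2,
\end{equation}
where $f=\sum c_f(n)q^n$ is the newform in $S_4(\Gamma_0(8))$, and deduced the conjecture for $E_k$. In \cite{KN2} they proved it for generic pencils of cubics $y^2=P(x)k+Q(x)$. The other unconditional cases that we know of are families whose second moment has been evaluated in closed form; see \cite{Asada}, and \cite{KZ} for all moments of the Legendre family.

The family $y^2=x^3+x+k^3$ has $M_{2,p}=p^2+p$ for $p\equiv2\pmod 3$ \cite{BJ}, and was therefore studied as a possible counterexample \cite{Cheek}. Recently Chen, Im, Miller and Pradhan \cite{CIMP} analyzed the term $f_2$ in general, and derived the Bias conjecture from the generalized Sato--Tate conjecture, which they need in order to obtain $\mu_3=0$.

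In this paper we remove that hypothesis for several infinite classes of families. The classes are described by the ramification of the $j$-invariant. Let $J\in\QQ(u)$ be non-constant, and let $e_s$ be its ramification index at $s\in\PP^1(\Qbar)$. The \emph{exponent} of $J$ at $s$ is
\[
\theta_s=\begin{cases}0&\text{if }J(s)=\infty,\\ e_s/3&\text{if }J(s)=0,\\ e_s/2&\text{if }J(s)=1728,\\ e_s&\text{otherwise.}\end{cases}
\]
We call $s$ \emph{essential} if $\theta_s$ is not a positive integer. Equivalently, an elliptic surface with $j$-invariant $J$ has a fiber at $s$ of type other than $I_0$ and $I_0^*$. Let $m(J)$ be the least $m$ such that $J$ is the $j$-invariant of some $y^2=x^3+A(u)x+B(u)$ with $A,B\in\QQ[u]$, $\deg A\le 2m$ and $\deg B\le3m$. We write $\{\theta\}$ for the fractional part of $\theta$.

For a family $\cF_k$, let $\Sigma$ be the set of closed points of $\PP^1_\QQ$ consisting of $\infty$ and the zeros of the discriminant. For $s\in\Sigma$ put $w_s=2$ if $s$ is essential and either $j(s)=0$ and $\sqrt{-3}\in\QQ(s)$, or $j(s)=1728$ and $\sqrt{-1}\in\QQ(s)$. Put $w_s=1$ otherwise.

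\begin{theorem}\label{thm:main}
Let $\cF_k$ be a family whose $j$-invariant satisfies one of the following conditions.
\begin{enumerate}[\upshape(A)]
\item $m(j)\le2$, and $j$ has at most five essential points.
\item $j(\varphi(k))=J(k^n)$ for some $n\geq1$, some non-constant $\varphi\in\QQ(k)$, and some $J\in\QQ(u)$ with at most one essential point outside $\{0,\infty\}$.
\item $j(\varphi(k))=J(k^n)$ as in {\upshape(B)}, where now $J$ has exactly two essential points outside $\{0,\infty\}$, and its exponents satisfy $m(J)=1+\{\theta_0\}+\{\theta_\infty\}$.
\end{enumerate}
Then $\mu_3=0$ and $\limsup_{x\to\infty}\mu_2(x)\le-1$. If the inessential points of $\Sigma$ are rational, then the Bias conjecture holds for $\cF_k$, and
\[
\mu_2=1-\sum_{s\in\Sigma}w_s\le-1 .
\]
\end{theorem}

By a \emph{Delsarte family} we mean the Jacobian of a genus one curve over $\QQ(k)$ defined by a polynomial with four monomials in $x,y,k$. Examples are $y^2=x^3+ak^cx+bk^d$ and $y^2+xy=x^3+ak^d$.

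\begin{corollary}\label{cor:main}
The Bias conjecture holds for the minimal equation over $\QQ[k]$ of each of the following, provided that the $j$-invariant is not constant:
\begin{enumerate}[\upshape(1)]
\item every Delsarte family;
\item every rational elliptic surface with at most five singular fibers;
\item every elliptic surface over $\PP^1$ with at most four singular fibers;
\item every pencil $y^2=P(x)k+Q(x)$ with $\deg P,\deg Q\le3$;
\item every family $y^2=x(x-1)(x-ak^n-b)$;
\item the family $E_{k^n}$ for every $n\ge1$.
\end{enumerate}
For $y^2=x^3+x+k^3$ we have $\mu_2=-1$. For $E_{k^n}$ we have $\mu_2=-1-2d$, where $d$ is the number of odd divisors of $n$.
\end{corollary}

The theorem of \cite{KN1} is the case $n=1$ of (6), and (4) removes the genericity assumption from \cite{KN2}.

We do not evaluate the second moment in closed form. The term $-f_3(p)$ is a trace of Frobenius on a representation $V$ of weight $3$, whose dimension is unbounded in cases (B) and (C). In Section \ref{sec:hodge} we compute the Hodge numbers of the eigenspaces of $k\mapsto\zeta k$ on $V$, and find that they are at most one. In Section \ref{sec:galois} we apply the potential automorphy theorem of Patrikis and Taylor \cite{PT} to these eigenspaces. One case of (A) is not of this kind, and there $V$ comes from an abelian surface. Hodge numbers have been combined with potential automorphy in a similar way by Fres\'an, Sabbah and Yu \cite{FSY} for moments of Kloosterman sums, and cyclic base changes of a modular elliptic surface were treated by Li, Liu and Long \cite{LLL}.

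Next, we extend \eqref{eq:KN} to all even moments. Put
\[
c_{r,i}=\binom{2r}{r-i}-\binom{2r}{r-i-1},
\]
so that $C_r=c_{r,0}$ is the Catalan number. Let $t_w(p)$ be the trace of $T_p$ on $S_w^{\mathrm{new}}(\Gamma_0(8))\oplus S_w(\Gamma_0(2))$. If $p=\varpi\overline\varpi$ splits in $\ZZ[\sqrt{-1}]$, put $g_i(p)=2\sum_{|l|\le i/2}(\varpi/\overline\varpi)^{2l}$, where $l$ runs over integers. If $p\equiv3\pmod4$, put $g_i(p)=0$.

\begin{theorem}\label{thm:higher}
For every odd prime $p$ and every $r\ge1$, the family $E_k$ satisfies
\begin{align*}
\sum_{k\in\Fp,\ k^2\notin\{-1,0\}}a_{k,p}^{2r}={}&C_r\,p^r\left(p-2-\leg{-1}{p}\right)\\
&-\sum_{i=1}^rc_{r,i}\,p^{r-i}\bigl(t_{2i+2}(p)+2+p^ig_i(p)\bigr).
\end{align*}
In $M_{2r,p}(E_k)$ the term of weight $2r+1$ has average $0$, and the term of weight $2r$ has average $-(r+2)C_r$.
\end{theorem}

We do not prove the Bias conjecture for all families. Section \ref{sec:open} describes where the method stops, and shows that the full conjecture contains an open problem about single elliptic curves over number fields.

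\section{The second moment of a family}\label{sec:moment}

\subsection{Reduced equations}
Let $J\in\QQ(u)$ be non-constant. Choose an equation $y^2=x^3+Ax+B$ over $\QQ[u]$ with $j$-invariant $J$, and twist away every irreducible polynomial $P$ with $P^2\mid A$ and $P^3\mid B$. We call the result a \emph{reduced equation}. It realizes the minimum $m=m(J)$.

We regard $A$, $B$ and $\Delta=4A^3+27B^2$ as binary forms of degrees $2m$, $3m$ and $6m$. Then no point $s\in\PP^1$ has both $v_s(A)\ge2$ and $v_s(B)\ge3$. Put
\[
h_s=\#\{b\in\ZZ:0<b<\theta_s\},\qquad h'=\sum_{s\ne0,\infty}h_s,
\]
\[
\lambda_1=m-\{\theta_0\}-\{\theta_\infty\},\qquad\lambda_2=h'+\theta_0+\theta_\infty .
\]

\begin{lemma}\label{lem:count}
Let $N$ be the number of essential points of $J$, and let $N'$ be the number of those outside $\{0,\infty\}$.
\begin{enumerate}[\upshape(1)]
\item At a pole of $J$ the reduced equation is nodal. At any other point, $v_s(\Delta)=6\{\theta_s\}$. Consequently $m=\frac16\deg J+\sum_s\{\theta_s\}$.
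\item $N=2+m+\sum_sh_s$. In particular $N\ge3$.
\item $\lambda_1>0$, $\lambda_2\ge0$ and $\lambda_1+\lambda_2=N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v_s(J)=3v_s(A)-v_s(\Delta)$ and $v_s(J-1728)=2v_s(B)-v_s(\Delta)$. If $J(s)\ne0,1728$, then $3v_s(A)=2v_s(B)$, so both vanish. The fiber is then smooth or nodal, and $v_s(\Delta)$ is the order of the pole of $J$ at $s$.

If $J(s)=0$, then $v_s(\Delta)=2v_s(B)\le4$ and $\theta_s\equiv-\frac23v_s(B)\equiv\frac13v_s(B)\pmod\ZZ$. If $J(s)=1728$, then $v_s(\Delta)=3v_s(A)\le3$ and $\theta_s\equiv\frac12v_s(A)\pmod\ZZ$. Summing $v_s(\Delta)$ over all $s$ completes the proof of (1).

The Riemann--Hurwitz formula for $J$ reads $\sum_s(1-\theta_s)=2+\frac16\deg J$. The integer $1-\theta_s+\{\theta_s\}+h_s$ equals $1$ if $s$ is essential and $0$ otherwise. Summing it over all $s$ gives (2), and omitting $s=0,\infty$ gives $N'=\lambda_1+\lambda_2$. The inequalities follow from (1) and the definitions.
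\end{proof}

\subsection{Counting points}
Let $\nu:U\to\PP^1$ be a dense open set over which $\cF_k$ is smooth. Let $\cH$ be the sheaf on $U$ with stalks $H^1(\cF_k,\QQ_\ell)$, and put
\[
V=V(j)=H^1(\PP^1_{\Qbar},\nu_*\Sym^2\cH).
\]
A quadratic twist does not change $\Sym^2\cH$, so $V$ depends only on $j$. The geometric monodromy group is Zariski dense in $\mathrm{SL}_2$, so $H^0$ and $H^2$ vanish. For all large $p\neq\ell$ the formation of these groups commutes with reduction modulo $p$, and $V$ is pure of weight $3$ \cite[3.2.3]{WeilII}. Throughout, $\Frob$ denotes a geometric Frobenius element.

At an inessential point $s$, some quadratic twist of $\cF_k$ has a smooth fiber $\widetilde E_s$, an elliptic curve over $\QQ(s)$. For $s\in\Sigma(\Fp)$ define
\[
\beta_{s,p}=\begin{cases}
p&\text{if }j(s)=\infty,\\
p\bigl(1+\leg{-3}{p}\bigr)&\text{if $s$ is essential and }j(s)=0,\\
p\bigl(1+\leg{-1}{p}\bigr)&\text{if $s$ is essential and }j(s)=1728,\\
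\bigl(p+1-\#\widetilde E_s(\Fp)\bigr)^2&\text{if $s$ is inessential.}
\end{cases}
\]
The next two propositions are essentially contained in \cite{Michel,CIMP}. We prove them in the form that we need.

\begin{proposition}\label{prop:formula}
For all large $p$ we have
\[
f_3(p)=-\tr(\Frob_p\mid V),\qquad f_2(p)=p-\sum_{s\in\Sigma(\Fp)}\beta_{s,p},\qquad f_1(p)=0,
\]
\[
f_0(p)=\#\{k\in\Fp:\cF_k\text{ is nodal}\}-\#\{s\in\PP^1(\Fp):j(s)=\infty\}.
\]
\end{proposition}

\begin{proof}
For $s\in\PP^1(\Fp)$ let $b_s$ be $p$ plus the trace of Frobenius on the stalk of $\nu_*\Sym^2\cH$ at $s$. The trace formula gives
\[
\sum_sb_s=p^2+p-\tr(\Frob_p\mid V).
\]
If $s\notin\Sigma$, then $b_s=a_{s,p}^2$. In the same way $b_s=\beta_{s,p}$ at an inessential point of $\Sigma$. At a pole of $j$ the stalk is a line on which Frobenius acts trivially, so $b_s=\beta_{s,p}+1$.

At the remaining points inertia acts on $\cH$ through a cyclic group of order $e$, where $e\in\{3,6\}$ if $j(s)=0$ and $e=4$ if $j(s)=1728$. If $X,Y$ are eigenvectors of inertia, the stalk is spanned by $XY$. Frobenius has determinant $p$. It preserves the two eigenlines if $p\equiv1\pmod e$, and swaps them otherwise. So it multiplies $XY$ by $p$ or by $-p$ respectively, and $b_s=\beta_{s,p}$.

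Finally, $a_{k,p}^2$ equals $1$ for a nodal cubic and $0$ for a cuspidal one.
\end{proof}

\begin{proposition}\label{prop:mu2}
For every family, $\mu_1$ and $\mu_0$ exist and $\limsup\mu_2(x)\le-1$. If the inessential points of $\Sigma$ are rational, then $\mu_2=1-\sum_{s\in\Sigma}w_s$.
\end{proposition}

\begin{proof}
The Chebotarev density theorem shows that $\mu_0$ exists. It also shows that a closed point $s$ has on average one $\Fp$-point. If these points are counted with weight $\leg dp$, the average is $1$ when $\sqrt d\in\QQ(s)$ and $0$ otherwise. Hence an essential closed point contributes $w_s$ to the average of $\sum\beta_{s,p}/p$.

A rational inessential point contributes $1$. Indeed, $a_p(E)^2/p$ has average $1$ for every elliptic curve $E/\QQ$, by modularity and the Rankin--Selberg method. This proves the formula for $\mu_2$.

In general, $\Sigma$ contains $\infty$, and by Lemma \ref{lem:count}(2) it contains a finite essential point. These two contribute at least $2$, and all $\beta_{s,p}$ are non-negative.
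\end{proof}

To prove Theorem \ref{thm:main} it remains to show that $\mu_3=0$.

\section{Hodge numbers}\label{sec:hodge}

In this section $j(k)=J(k^n)$. The symbols $\theta_s$, $m$, $h'$, $\lambda_1$, $\lambda_2$ refer to $J$. Let $\cG_u$ be a reduced equation for $J$. Since $V$ depends only on $j$, we may take $\cF_k=\cG_{k^n}$. The group $R_n$ of $n$-th roots of unity then acts on $V$ by pullback along $k\mapsto\zeta k$.

The Betti realization of $V$ carries a Hodge structure of weight $3$ \cite{Zucker}. For $b\in\ZZ/n\ZZ$, let $h_b^{3,0}$ and $h_b^{2,1}$ be the multiplicities of the character $\zeta\mapsto\zeta^b$ in $V^{3,0}$ and $V^{2,1}$. The corresponding eigenspace of $V$ has Hodge numbers $(h_b^{3,0},h_b^{2,1},h_{-b}^{2,1},h_{-b}^{3,0})$.

\begin{proposition}\label{prop:hodge}
We have
\begin{align*}
h_b^{3,0}&=\#\Bigl\{x\in\tfrac bn+\ZZ:\ \{\theta_0\}<x<m-\{\theta_\infty\}\Bigr\},\\
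h_b^{2,1}&=h'+\#\Bigl\{x\in\tfrac bn+\ZZ:\ -\theta_\infty<x<\theta_0,\ x\ne0\Bigr\}.
\end{align*}
\end{proposition}

\begin{proof}
Let $C$ be the smooth projective curve with function field $\CC(k,\cG_u[3])$. It is Galois over the $u$-line, and the pullback of $\cG_u$ to $C$ is semistable. Let $G$ be the Galois group of $C$ over the $k$-line. Then $V$ is the space of $G$-invariants in $H^1(C,\nu_*\Sym^2\cH)$, compatibly with the Hodge structure and the action of $R_n$.

Let $\omega$ be the Hodge bundle on $C$, and let $D$ be the set of singular fibers. The Higgs bundle of $\Sym^2\cH$ is $\mathcal E=\omega^2\oplus\mathcal O\oplus\omega^{-2}$. By Zucker's theorem \cite{Zucker} (see \cite[\S\S1--2]{dAMSZ}), the graded pieces of the Hodge filtration are computed by the subcomplex of $\mathcal E\to\mathcal E\otimes\Omega^1_C(\log D)$ that is given near a point $z=0$ of $D$ by
\[
W_0+z\mathcal E\longrightarrow(W_{-2}+z\mathcal E)\otimes\Omega^1_C(\log D).
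\]
Here $W$ is the monodromy filtration, so $W_0$ is the fiber of $\mathcal O\oplus\omega^{-2}$ and $W_{-2}$ is the fiber of $\omega^{-2}$. It follows that
\[
V^{3,0}=H^0(C,\omega^2\otimes\Omega_C^1)^G,\qquad V^{2,1}=H^0\bigl(C,\operatorname{coker}(\kappa:\omega^2(-D)\to\Omega^1_C)\bigr)^G,
\]
where $\kappa$ is the Kodaira--Spencer map.

We use the following observation. Let $t$ be a local coordinate on the $k$-line, and write $t=z^e$ with a local coordinate $z$ on $C$. Then for $x\in\frac1e\ZZ$ the form $t^x\,dt/t$ is regular on $C$ exactly when $x>0$.

\emph{The space $V^{3,0}$.} Let $\eta=(dx/y)^2$, formed on $\cG_u$. This is an invariant rational section of $\omega^2$. It generates $\omega^2$ above the poles of $J$, where $\cG_u$ is nodal. Away from them, $\Delta\eta^6$ generates $\omega^{12}$. By Lemma \ref{lem:count}(1), the order of $\eta$ above a finite point $s$, measured in $u-s$, is therefore $-\{\theta_s\}$. Its order above $\infty$, measured in $1/u$, is $m-\{\theta_\infty\}$.

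A $G$-invariant rational section of $\omega^2\otimes\Omega^1_C$ has the form $R(k)\,\eta\,dk/k$ with $R\in\CC(k)$. Since $0\le\{\theta_s\}<1$, it is regular above $k\ne0,\infty$ exactly when $R$ is a Laurent polynomial. The monomial $k^c=u^{c/n}$ gives a section regular above $0$ and $\infty$ exactly when $\{\theta_0\}<c/n<m-\{\theta_\infty\}$. The group $R_n$ acts on this section by $\zeta^c$, which proves the first formula.

\emph{The space $V^{2,1}$.} The map $\kappa$ is an isomorphism near $D$. Elsewhere its image is generated by $d\tau$, where $\tau$ is a local period ratio. Consider a point of the $k$-line with local coordinate $t$, at which $j$ has exponent $\theta>0$. Above it, $\tau$ minus its value at the point is a unit times $t^{\theta}$. So the invariant part of the cokernel there has the basis $t^c\,dt/t$, where $c$ runs over the integers with $0<c<\theta$.

Above a point $s\neq0,\infty$ of the $u$-line lie $n$ points with exponent $\theta_s$, and $R_n$ permutes them freely. Together they contribute $h_s$ copies of the regular representation. At $k=0$ the exponent is $n\theta_0$ and $t=k$, so we obtain the characters $\zeta^c$ with $0<c<n\theta_0$. At $k=\infty$ we obtain the characters $\zeta^{-c}$ with $0<c<n\theta_\infty$. This proves the second formula.
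\end{proof}

We say that the pair $(J,n)$ is \emph{regular} if $h_b^{3,0}\le1$ and $h_b^{2,1}\le1$ for all $b$.

\begin{corollary}\label{cor:regular}\leavevmode
\begin{enumerate}[\upshape(1)]
\item If $J$ has $N$ essential points, then $V(J)$ has $h^{3,0}=m-1$ and $h^{2,1}=N-2-m$.
\item The pair $(J,n)$ is regular for every $n\geq1$ if and only if $J$ is as in case {\upshape(B)} or {\upshape(C)} of Theorem \ref{thm:main}.
\end{enumerate}
\end{corollary}

\begin{proof}
For $n=1$, Proposition \ref{prop:hodge} gives $h^{3,0}=m-1$ and $h^{2,1}=\sum_sh_s$. So (1) follows from Lemma \ref{lem:count}(2).

An open interval meets every class of $\QQ/\ZZ$ at most once if and only if its length is at most $1$. Hence $h^{3,0}_b\le1$ for all $b$ and $n$ exactly when $\lambda_1\le1$. Likewise, $h_b^{2,1}\le1$ for all $b$ and $n$ exactly when either $h'=0$ and $\theta_0+\theta_\infty\le1$, or $h'=1$ and $\theta_0=\theta_\infty=0$. This says that $\lambda_2\le1$.

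By Lemma \ref{lem:count}(3), both inequalities hold exactly when $N'\le1$, or $N'=2$ and $\lambda_1=1$.
\end{proof}

\section{Galois representations and the average of \texorpdfstring{$f_3$}{f3}}\label{sec:galois}

\subsection{A mean value lemma}
Fix an isomorphism $\iota:\Qbar_\ell\to\CC$. Let $L$ be a CM or totally real field. We call an irreducible $\ell$-adic representation of $G_L$ \emph{automorphic} if it is attached to a regular algebraic cuspidal automorphic representation of some $\GL_d(\mathbb A_L)$.

We need soluble descent \cite[Proposition 6.5.13]{ACC}. It states that if $F/L$ is a soluble Galois extension of CM or totally real fields, and $\sigma$ is a representation of $G_L$ with $\sigma|_{G_F}$ irreducible and automorphic, then $\sigma$ is automorphic. For characters this is class field theory. The following lemma is the standard application of potential automorphy to Sato--Tate problems, arranged so that it applies to subrepresentations.

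\begin{lemma}\label{lem:mean}
Let $\rho$ be an $\ell$-adic representation of $G_\QQ$ that is unramified at almost all primes and pure of odd weight $w$. Suppose that there is a CM field $F$, Galois over $\QQ$, such that every irreducible constituent of $\rho|_{G_F}$ is automorphic. Then
\[
\sum_{p\le x}\frac{\iota\tr\rho(\Frob_p)}{p^{w/2}}=o(\pi(x)).
\]
\end{lemma}

\begin{proof}
By Artin's induction theorem, the trivial character of $\Gal(F/\QQ)$ is a rational combination of characters induced from linear characters $\psi$ of cyclic subgroups $\Gal(F/L_0)$. Therefore $\tr\rho$ is a rational combination of the traces of the representations $\Ind_{L_0}^\QQ(\rho|_{G_{L_0}}\otimes\psi)$.

Since $F/L_0$ is cyclic, Clifford theory shows that each irreducible constituent of $\rho|_{G_{L_0}}\otimes\psi$ is induced from a representation $\sigma$ of $G_L$, where $L_0\subset L\subset F$ and $\sigma|_{G_F}$ is irreducible. Primes of $L$ of degree greater than one contribute $O(\sqrt x)$ to the sums below. So it suffices to prove, for each such $\sigma$, that
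\begin{equation}\label{eq:pnt}
\sum_{N\fp\le x}\frac{\iota\tr\sigma(\Frob_\fp)}{N\fp^{w/2}}=o(\pi(x)).
\end{equation}

The field $L$ is CM or totally real, so $\sigma$ is automorphic by soluble descent. It is also pure of weight $w$. Hence, up to finitely many Euler factors, $L(s+w/2,\iota\sigma)$ is the $L$-function of a unitary cuspidal representation $\Pi$.

This function is holomorphic and non-zero for $\Re s\ge1$ \cite{JS}, unless $\Pi$ is a character $|\cdot|^{it}$. In that case the algebraic Hecke character attached to $\sigma$ would be a power of the norm. The power would be an integer, which is impossible since $w$ is odd. Now \eqref{eq:pnt} follows from the Wiener--Ikehara theorem, as in \cite[Chapter I, Appendix]{Serre}.
\end{proof}

\subsection{Compatible families attached to the eigenspaces}
We use the terminology of \cite[\S\S2.1, 5.1]{BLGGT}. A system $(r_\lambda)$ of semisimple representations of $G_K$ is \emph{weakly compatible} if the following hold. Outside a finite set of primes, the characteristic polynomials of Frobenius do not depend on $\lambda$. The $r_\lambda$ are de Rham, and crystalline outside that finite set. Their Hodge--Tate numbers do not depend on $\lambda$. The system is \emph{regular} if the Hodge--Tate numbers at each embedding of $K$ are distinct.

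Let $K$ be imaginary CM, and let $\epsilon$ be the cyclotomic character. The system is \emph{totally odd and polarized}, with multiplier $\epsilon^{-3}$, if for each complex conjugation $c$ each $r_\lambda$ has a perfect symmetric pairing satisfying
\begin{equation}\label{eq:pol}
\langle gx,cgc\,y\rangle=\epsilon(g)^{-3}\langle x,y\rangle\qquad(g\in G_K).
\end{equation}

\begin{theorem}[Patrikis--Taylor]\label{thm:PT}
Let $K$ be a CM field that is Galois over $\QQ$. Suppose we are given finitely many pure, regular, totally odd and polarized weakly compatible systems for $G_K$. Then there are a CM field $F\supset K$, Galois over $\QQ$, and a prime $\ell$ with the following property. For each of the systems and each $\lambda\mid\ell$, all irreducible constituents of $r_\lambda|_{G_F}$ are automorphic.
\end{theorem}

This combines two results of \cite{PT}. By \cite[Theorem 2.1]{PT}, over a suitable $F$ each system is a direct sum of systems attached to polarizable regular algebraic cuspidal representations. By \cite[Theorem 1.7]{PT}, each summand is irreducible at those primes of a certain CM coefficient field that are fixed by complex conjugation and lie over a set of rational primes of density one. We take $\ell$ in all these sets, with Frobenius equal to complex conjugation in a Galois CM field containing all the coefficient fields.

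\begin{proposition}\label{prop:system}
Let $(J,n)$ be regular, and let $K=\QQ(\zeta_{4n})$. For each character $\chi$ of $R_n$, the semisimplified $\chi$-eigenspaces $V_{\chi,\lambda}$ of $V(J(k^n))$ form a pure, regular, totally odd and polarized weakly compatible system for $G_K$.
\end{proposition}

\begin{proof}
Take $\cF_k=\cG_{k^n}$, and take for $U$ the preimage of an open subset of $\mathbb G_m$ over which $\cG_u$ is smooth. The actions of $R_n$ and $G_K$ commute.

\emph{Frobenius.} Let $v$ be a prime of $K$ outside a suitable finite set, with residue field $\mathbb F_q$. Let $\zeta\in R_n$ and $r\ge1$. By the trace formula, the trace of $\zeta\Frob_v^r$ on $H^1_c(U_{\Qbar},\Sym^2\cH)$ is a sum of terms $q^r-a_u^2$. Here $a_u$ is the Frobenius trace of a fiber $\cG_u$ over $\mathbb F_{q^r}$, and the sum runs over the points of a twist of $U$. This integer does not depend on $\ell$. So the characteristic polynomial of $\Frob_v$ on the $\chi$-eigenspace of $H^1_c$ lies in $K[X]$ and does not depend on $\lambda$.

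The space $V$ is pure of weight $3$, and it is the quotient of $H^1_c$ by a subspace of weights at most $2$. Thus the characteristic polynomial on $V_{\chi,\lambda}$ is the weight $3$ factor of the previous one. It too lies in $K[X]$ and does not depend on $\lambda$.

\emph{Hodge--Tate numbers.} Let $Y=\cF\times_U\cF$. The inversions of the two factors and their interchange generate a group of order $8$. Let $\varepsilon$ be the character of this group that takes the value $-1$ on these three involutions. The $\varepsilon$-part of the relative cohomology of $Y/U$ is $\Sym^2\cH$, placed in degree $2$. Hence $V$ is the $\varepsilon$-part of the image of $H^3_c(Y)\to H^3(Y)$, and the resulting Hodge structure is that of Section \ref{sec:hodge} \cite[\S15]{Zucker}.

Choose a smooth projective compactification $\overline Y$ over $K$ with normal crossings boundary, equivariant for this group and for $R_n$. Let $\widetilde D$ be the normalization of the boundary. By \cite[\S8.2]{HodgeIII}, the image above is $P/(P\cap Q)$, where
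\[
P=\ker\bigl(H^3(\overline Y)\to H^3(\widetilde D)\bigr),\qquad Q=\operatorname{im}\bigl(H^1(\widetilde D)(-1)\to H^3(\overline Y)\bigr).
\]
The $p$-adic comparison isomorphisms \cite{Faltings2} are compatible with pullbacks and Gysin maps. So $V_{\chi,\lambda}$ is de Rham, and it is crystalline at the primes of good reduction of $\overline Y$. At each embedding of $K$, its Hodge--Tate multiplicities are the Hodge numbers of one eigenspace of $R_n$, which is determined by $\chi$ and the embedding. They do not depend on $\lambda$, and they are at most one because $(J,n)$ is regular.

\emph{Polarization.} Poincar\'e duality gives a perfect alternating pairing $(\ ,\ )$ on $V$. It is invariant under $R_n$, and $G_\QQ$ scales it by $\epsilon^{-3}$. The semisimplification of $V$ as a representation of $R_n\rtimes G_\QQ$ also has such a pairing. To see this, let $W$ be a maximal stable isotropic subspace. Then $W^\perp/W$ is semisimple and symplectic, while $W$ and $V/W^\perp$ are in duality.

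A complex conjugation $c$ inverts $R_n$. It therefore maps the $\chi$-eigenspace onto the $\chi^{-1}$-eigenspace, which is its dual. So $\langle x,y\rangle=(x,cy)$ is a perfect pairing on $V_{\chi,\lambda}$, and it satisfies \eqref{eq:pol}. As $\epsilon(c)=-1$, we have $(y,cx)=-(cy,x)=(x,cy)$, so the pairing is symmetric.
\end{proof}

\begin{theorem}\label{thm:regular}
Suppose that $j(\varphi(k))=J(k^n)$, where $\varphi\in\QQ(k)$ is non-constant and $(J,n)$ is regular. Then $\mu_3=0$ for every family with $j$-invariant $j$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:system} and Theorem \ref{thm:PT}, there is a prime $\ell$ for which $V(J(k^n))\otimes\Qbar_\ell$ satisfies the hypothesis of Lemma \ref{lem:mean}. So does each of its subrepresentations. Pullback along $\varphi$ embeds $V(j)$ into $V(j\circ\varphi)$, since its composite with the trace map is multiplication by $\deg\varphi$. The claim follows from Lemma \ref{lem:mean} and Proposition \ref{prop:formula}.
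\end{proof}

\subsection{The case $m=1$ and an abelian variety}
For generic pencils of cubics, the second moment is expressed in \cite{KN2} through a curve of genus two, by counting points on a Kummer threefold. We use the same threefold, but replace the explicit calculation by a general argument.

\begin{proposition}\label{prop:abelian}
Suppose that $m(j)=1$ and that $j$ has $N$ essential points. Then there is an abelian variety $\mathcal A/\QQ$ of dimension $N-3$ such that $f_3(p)=-p\tr(\Frob_p\mid H^1(\mathcal A))$ for all large $p$.
\end{proposition}

\begin{proof}
We may assume that $\cF_k$ is a reduced equation $y^2=F(x,k)$. Then $F$ has total degree $3$. The threefold
\[
M:\ y^2=F(x_1,k)F(x_2,k)
\]
has $p^3+M_{2,p}(\cF_k)$ points over $\Fp$.

For a variety $X/\QQ$, let $e_3(X)$ be the weight $3$ part of $\sum_i(-1)^i[H^i_c(X_{\Qbar},\QQ_\ell)]$ in the Grothendieck group of representations of $G_\QQ$. Each term in Proposition \ref{prop:formula} is the trace of a virtual representation of the indicated weight. So the Chebotarev density theorem gives $e_3(M)=-[V]$.

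Let $\mathcal K$ be the subgroup generated by the classes $[H^1(\mathcal B)(-1)]$ of abelian varieties $\mathcal B/\QQ$. A smooth projective surface $S$ has $H^3(S)\cong H^1(S)(-1)$. By resolution of singularities and additivity, $e_3(X)\in\mathcal K$ whenever $\dim X\le2$. Therefore $e_3(M)\equiv-[H^3(Z)]\pmod{\mathcal K}$ for any smooth projective model $Z$ of $M$.

The polynomial $F$ is monic in $x$ and squarefree. So $M$ is open in a double cover of $\PP^3$ branched along a reduced sextic. We take for $Z$ a resolution of this cover that is an isomorphism over its smooth locus. The preimage $\Gamma$ of a general line lies in the smooth locus, has genus $2$, and has a normal bundle of degree $4$. Thus $K_Z\cdot\Gamma=-2$. Such curves pass through a general point, so $Z$ is uniruled by the criterion of Miyaoka and Mori \cite{MM}.

By a theorem of Achter, Casalaina-Martin and Vial \cite{ACMV}, a smooth projective uniruled threefold over $\QQ$ has $H^3(Z)(1)\cong H^1(\mathcal B)$ for an abelian variety $\mathcal B/\QQ$. Hence $[V]\in\mathcal K$, that is,
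\[
[V(1)]+[H^1(\mathcal B_2)]=[H^1(\mathcal B_1)]
\]
for two abelian varieties over $\QQ$. By Faltings' theorem \cite{Faltings1}, $\mathcal B_1$ is isogenous over $\QQ$ to $\mathcal B_2\times\mathcal A$ for some $\mathcal A$. Then $[V(1)]=[H^1(\mathcal A)]$, and $\dim\mathcal A=N-3$ by Corollary \ref{cor:regular}(1).
\end{proof}

For every abelian surface $\mathcal A/\QQ$ it is known that
\begin{equation}\label{eq:surface}
\sum_{p\le x}\frac{\tr(\Frob_p\mid H^1(\mathcal A))}{\sqrt p}=o(\pi(x)).
\end{equation}
If $\mathcal A$ has extra endomorphisms over $\Qbar$, this is part of the Sato--Tate conjecture, proved in \cite{Johansson,NTaylor}. Otherwise it follows from the potential modularity theorem of Boxer, Calegari, Gee and Pilloni \cite{BCGP}; see \cite[\S4]{NTaylor}, and \cite[\S1.2]{KN2} for the same use of this result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:mu2} we only need to show that $\mu_3=0$. In cases (B) and (C) this follows from Corollary \ref{cor:regular}(2) and Theorem \ref{thm:regular}.

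In case (A), Corollary \ref{cor:regular}(1) shows that $(j,1)$ is regular unless $m=1$ and $N=5$. If it is regular we apply Theorem \ref{thm:regular}. If not, we apply Proposition \ref{prop:abelian} and \eqref{eq:surface}.
\end{proof}

\section{Delsarte families and other examples}

The following lemma is a form of the structure theorem of Heijne and Kloosterman \cite{HK}. We include a proof in order to control the field of definition.

\begin{lemma}\label{lem:delsarte}
A Delsarte family with non-constant $j$-invariant satisfies {\upshape(B)} with $\varphi(k)=k$. All its singular fibers outside $\{0,\infty\}$ lie over essential points.
\end{lemma}

\begin{proof}
Let the curve be $\sum_{i=0}^3\gamma_ix^{a_i}y^{b_i}=0$, where $\gamma_i=c_ik^{e_i}$. The points $(a_i,b_i)$ are not collinear, because the genus is one. They are distinct, because a trinomial in $x,y$ defines an isotrivial curve. So there is a primitive vector $(l_i)\in\ZZ^4$, unique up to sign, with $\sum l_i(1,a_i,b_i)=0$.

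After rescaling $x$, $y$ and the equation, the curve depends over an algebraically closed field only on $u=\prod\gamma_i^{l_i}$. Choose integers $d_i$ with $\sum d_il_i=1$. The coefficients $\gamma_i=u^{d_i}$ define a curve over $\QQ(u)$, whose $j$-invariant we denote by $J_0$. Then $j(k)=J_0(ck^n)$ with $c\in\QQ^\times$ and $n=\sum l_ie_i\neq0$. We may assume that $n>0$.

Suppose that the equation, with all $\gamma_i\ne0$, is degenerate for its Newton polygon. This means that the sum of the terms on the polygon, or on one of its edges, has a singular zero in the torus. The values of these terms at that zero, completed by zeros, form a vector proportional to $(l_i)$. This forces $u=u_0$, where $u_0=\prod_{l_i\ne0}l_i^{l_i}$.

For $u\ne u_0$, the closures of the curves in the toric surface of the polygon form a smooth proper family. So $J_0$ has no essential point outside $\{0,u_0,\infty\}$, and (B) holds with $J(u)=J_0(cu)$. By Lemma \ref{lem:count}(2) the point $u_0$ is essential. The singular fibers with $k\ne0,\infty$ satisfy $ck^n=u_0$, so they lie over essential points too.
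\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For a minimal equation, the finite inessential points of $\Sigma$ are those with a fiber of type $I_0^*$. In each case we verify one of (A), (B), (C), and check that these points are rational.

(1) This is Lemma \ref{lem:delsarte}.

(2) A rational elliptic surface has $m\le2$, so (A) holds. Two fibers of type $I_0^*$ would exhaust its Euler number $12$ and make $j$ constant. So there is at most one, and it lies over a rational point.

(3) Lemma \ref{lem:count}(2) gives $m\le N-2\le2$ and $N\ge3$. So (A) holds, and there is at most one fiber of type $I_0^*$.

(4) Write $Pk+Q=\sum_{i\le3}\gamma_ix^i$ with $\deg_k\gamma_i\le1$. A Weierstrass equation is
\[
y^2=x^3+\gamma_2x^2+\gamma_1\gamma_3x+\gamma_0\gamma_3^2 .
\]
Its short form has $\deg A\le2$ and $\deg B\le3$. So $m=1$, the short form is reduced, and it has no finite fiber of type $I_0^*$. Its discriminant is a binary sextic divisible by the square of the linear form $\gamma_3$, so $N\le5$.

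(5) The $j$-invariant $J$ of $y^2=x(x-1)(x-au-b)$ has $m=1$. It has three essential points, all of them poles, and one of them is $\infty$. If $b\in\{0,1\}$ then (B) holds, and otherwise (C) holds. All finite singular fibers are multiplicative.

(6) The curve $E_k$ is defined over $\QQ(u)$ with $u=k^2$, and there its singular fibers lie over $0,-1,\infty$. So $E_{k^n}$ satisfies (B). The set $\Sigma$ consists of the poles $0,\infty$ of $j$ and the irreducible factors of $k^{2n}+1$. These factors are the cyclotomic polynomials $\Phi_e$ with $e\mid4n$ and $e\nmid2n$, and there are $d$ of them. At each one we have $j=1728$ and $\theta=\frac12$. Since $4\mid e$, we get $w_s=2$. Hence $\mu_2=1-2-2d$.

Finally, for $y^2=x^3+x+k^3$ the set $\Sigma$ consists of $\infty$ and the irreducible polynomial $27k^6+4$. Both have $w_s=1$, so $\mu_2=-1$.
\end{proof}

\begin{remark}
The substitution $\varphi$ in Theorem \ref{thm:main} gives further towers. Let $D_n$ be the polynomial with $D_n(k+1/k)=k^n+k^{-n}$, and let $j=1728+c(D_n(k)-2)$ with $c\in\QQ^\times$. For $\varphi(k)=k+1/k$ we obtain $J(u)=1728+c(u-1)^2/u$. This function has poles at $0$ and $\infty$, at most two other essential points, and $m(J)=1$. So (B) or (C) holds.
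\end{remark}

\section{Higher moments of \texorpdfstring{$E_k$}{Ek}}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
The curve $E_k$ is the pullback of $G_u:y^2=x(x^2+2x+u)$ along $u=k^2/(k^2+1)$. Let $X_0$ be the $u$-line. Let $X_1$, $X_2$, $X_3$ be its double covers obtained by adjoining square roots of $u$, $1-u$ and $u/(1-u)$. Thus $X_3$ is the $k$-line. Let $X_4$ be their compositum.

Fix $i\ge1$, and let $T(X)$ be the trace of $\Frob_p$ on $H^1(X_{\Qbar},\nu_*\Sym^{2i}\cH)$. Decomposing under the Klein group $\Gal(X_4/X_0)$ gives
\[
T(X_3)=T(X_4)-T(X_1)-T(X_2)+2T(X_0).
\]

The $j$-invariant of $G_u$ has degree $3$. So the isogeny with kernel generated by $(0,0)$,
\[
G_u\to G_u':\ y^2=x(x^2-4x+4-4u),
\]
identifies $X_0$ with the modular curve $X_0(2)$. The $2$-torsion of $G_u$ is rational over $X_2$, and that of $G'_u$ is rational over $X_1$. Over each of these curves the isogeny therefore extends at one end to a cyclic isogeny of degree $4$. Over $X_4$ it extends at both ends, to a cyclic isogeny of degree $8$.

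Comparing degrees over $X_0(2)$, we find that $X_1\cong X_2\cong X_0(4)$ and $X_4\cong X_0(8)$ over $\QQ$. Even symmetric powers are unchanged by isogenies and quadratic twists. So by Deligne's theorem \cite{Deligne}, $T(X_0(N))$ is the trace of $T_p$ on $S_{2i+2}(\Gamma_0(N))$.

Let $n_N$ be the trace on the newforms of level $N$. Then
\begin{align*}
T(X_3)&=(n_8+2n_4+3n_2+4n_1)-2(n_4+2n_2+3n_1)+2(n_2+2n_1)\\
&=n_8+n_2+2n_1=t_{2i+2}(p).
\end{align*}

The family $E_k$ is smooth over the complement of $\{0,\infty,\pm\sqrt{-1}\}$, and this divisor is \'etale over $\ZZ[1/2]$. So the trace formula applies at every odd $p$. The stalks at the poles $k=0,\infty$ of $j$ contribute $1$ each.

If $p\equiv1\pmod4$, there are also the two points with $k^2=-1$. At each of them inertia has order $4$, and the curve acquires the good reduction $y^2=x^3-x$. Frobenius acts on eigenvectors $X,Y$ of inertia by $\varpi$ and $\overline\varpi$, up to mutually inverse units of $\ZZ[\sqrt{-1}]$. The inertia invariants are spanned by the monomials $X^{i+2l}Y^{i-2l}$ with $|l|\le i/2$. So the two points together contribute $p^ig_i(p)$. Therefore
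\[
\sum_{k\in\Fp,\ k^2\notin\{-1,0\}}\tr\bigl(\Frob_p\mid\Sym^{2i}H^1(E_k)\bigr)=-t_{2i+2}(p)-2-p^ig_i(p).
\]
The formula of the theorem now follows from the identity
\[
a_{k,p}^{2r}=\sum_{i=0}^rc_{r,i}\,p^{r-i}\tr\bigl(\Frob_p\mid\Sym^{2i}H^1(E_k)\bigr),
\]
since there are $p-2-\leg{-1}p$ admissible values of $k$.

The singular fibers add $1$ to $M_{2r,p}(E_k)$. The term of weight $2r+1$ is a combination of Hecke eigenvalues of newforms, so it has average zero. By Hecke's equidistribution theorem for Gaussian primes, each $g_i(p)$ has average $1$. So the term of weight $2r$ has average
\[
-2C_r-\sum_{i=1}^rc_{r,i}=-C_r-\binom{2r}r=-(r+2)C_r.\qedhere
\]
\end{proof}

\section{The remaining families}\label{sec:open}

By Corollary \ref{cor:regular}(2), conditions (B) and (C) describe all the functions $J$ whose whole tower $J(k^n)$ is regular. For a fixed $n$, Proposition \ref{prop:hodge} and Theorem \ref{thm:regular} may apply to further functions.

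Among $j$-invariants with five essential points, Theorem \ref{thm:main}(A) misses only those with $m=3$. For these all $h_s$ vanish, so $j$ is a Belyi map of degree at most $18$. There are finitely many such maps up to change of coordinate over $\Qbar$. Their Hodge numbers are $(2,0,0,2)$, and we do not know a potential automorphy theorem that covers them.

There is a second obstacle, which is present even when $V=0$. It is the reason for the rationality assumption in Theorem \ref{thm:main}.

\begin{proposition}
Suppose that $\mu_2$ exists for every family. Then for every elliptic curve $E$ over every number field $K$, the limit
\[
\lim_{x\to\infty}\frac1{\pi(x)}\sum_{N\fp\le x}\frac{a_\fp(E)^2}{N\fp}
\]
exists.
\end{proposition}

\begin{proof}
For $j(E)\in\{0,1728\}$ the limit exists by the theorems of Deuring and Hecke. Otherwise write $K=\QQ(\alpha)$, and let $D$ be the minimal polynomial of $\alpha$. Choose a non-constant $P\in\QQ[k]$ with $P(\alpha)=j(E)$. The family
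\[
y^2=x^3-3P(P-1728)x-2P(P-1728)^2
\]
has $j$-invariant $P$, and its fiber at $\alpha$ is a quadratic twist of $E$.

Twisting this family by $D$ preserves $j$ and adds the inessential point $\alpha$ to $\Sigma$. By Proposition \ref{prop:formula}, this lowers $f_2(p)$ by $\sum_{N\fp=p}a_\fp(E)^2$. Subtracting the averages for the two families gives the limit.
\end{proof}

To our knowledge, the existence of this limit is open for general number fields.

\end{document}
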